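# A short proof of the Arroyo–Llorente theorems on intrinsic mean value properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arroyo and Llorente solved the Dirichlet problem for the $p$-harmonious mean value property with variable radius by iteration. They also showed that the solutions converge to the $p$-harmonic solution as the radii shrink. We give a short proof that uses no interior regularity estimate and no barrier. It applies to every continuous admissible radius function and to a larger class of domains. An independent last section recovers their universal barrier theorem, with its constants, by an elementary construction.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain, $2\le p<\infty$, and $\mathbb B$ the closed unit ball. Call $\rho\in C(\overline\Omega)$ *admissible* if $0<\rho(x)\le\operatorname{dist}(x,\partial\Omega)$ in $\Omega$. Then $\rho=0$ on $\partial\Omega$. For a bounded Borel function $v$, define the midrange and the mean
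$$
S_sv(x)=\tfrac12\sup_{e\in\mathbb B}v(x+se)+\tfrac12\inf_{e\in\mathbb B}v(x+se),\qquad
M_sv(x)=\frac1{|\mathbb B|}\int_{\mathbb B}v(x+se)\,de,
$$
and for $x\in\overline\Omega$ put
$$
T_\rho v(x)=a\,S_{\rho(x)}v(x)+b\,M_{\rho(x)}v(x),\qquad a=\frac{p-2}{n+p},\quad b=\frac{n+2}{n+p}.
$$
On $C(\overline\Omega)$ this is the operator $\mathcal T_{\rho,p}$ of [3], since open and closed balls give the same values.

### Known results

Arroyo and Llorente [3] assume the uniform exterior cone condition and the bounds
$$
\lambda\operatorname{dist}(x,\partial\Omega)^\beta\le\rho(x)\le\Lambda\operatorname{dist}(x,\partial\Omega),\qquad \beta\ge1,\quad\lambda>0,\quad\Lambda<1-a^{1/\beta}. \tag{1}
$$
Their Theorem 1 says that $T_\rho$ has a unique continuous fixed point with given continuous boundary values. It is the uniform limit of the iterates of any norm-preserving continuous extension of those values. Their Theorem 2 says that the fixed points of $T_{\rho_\varepsilon}$ converge uniformly to the $p$-harmonic solution when $\rho_\varepsilon/\varepsilon$ satisfies (1). Existence for strictly convex domains was proved earlier in [1].

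The proof in [3] is the only one I know of these statements. Its existence part has three main ingredients:

- a barrier for the complement of a cone, built from an angular ODE and power series estimates (their Theorem 3);
- the interior equicontinuity theorem of [2], which is the source of (1);
- an Arzelà–Ascoli and asymptotic regularity argument, showing that limit points of the iterates are fixed points.

In related settings, Luiro, Parviainen and Saksman [11] gave a short existence proof for constant radius, with data on a boundary strip. Chandra, Ishiwata, Magnanini and Wadade [6] used Perron's method for a different, variational mean with $\rho=\min\{\varepsilon,\operatorname{dist}(\cdot,\partial\Omega)\}$. Their result assumes barriers, which they supply under an exterior sphere condition. In the linear case $p=2$, the iterates converge uniformly for every admissible $\rho$ on every regular domain; see Javaheri [8].

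### What is new

We drop (1) altogether. We also replace the cone condition by the following one.

> **(E)** For each $\xi\in\partial\Omega$ there is $c>0$ such that $\operatorname{dist}(z,\Omega)\ge c|z-\xi|$ for some points $z\ne\xi$ arbitrarily close to $\xi$.

An exterior cone of half-aperture $\alpha$ gives this with $c=\sin\alpha$ and $z$ on the axis of the cone.

**Theorem A.** *Assume* (E). *Let $\rho$ be admissible and $f\in C(\partial\Omega)$. There is a unique $u_\rho\in C(\overline\Omega)$ with $T_\rho u_\rho=u_\rho$ in $\Omega$ and $u_\rho=f$ on $\partial\Omega$. For every extension $g\in C(\overline\Omega)$ of $f$, the iterates $T_\rho^kg$ converge to $u_\rho$ uniformly on $\overline\Omega$.*

**Theorem B.** *Assume* (E). *If the $\rho_j$ are admissible and $\|\rho_j\|_\infty\to0$, then $u_{\rho_j}$ converges uniformly on $\overline\Omega$ to the unique $u\in C(\overline\Omega)$ that is $p$-harmonic in $\Omega$ and equals $f$ on $\partial\Omega$.*

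These contain Theorems 1 and 2 of [3]. Theorem A also covers $\rho=\operatorname{dist}(\cdot,\partial\Omega)$, which (1) excludes.

The proof of Theorem A, in Section 2, is self-contained and uses none of the three ingredients listed above. At the boundary we compare the iterates with one radial function at one scale. In the interior we take half-relaxed limits in the iteration index. A single use of the maximum principle then gives existence, continuity and uniform convergence together.

Theorem B follows in Section 3 by the Barles–Souganidis argument [5]. Its only outside input is the viscosity theory of the $p$-Laplacian [9], which [3] also uses. Section 4 reproves the barrier theorem of [3], although Theorems A and B no longer need it.

Several of the tools are classical. Half-relaxed limits are due to Barles and Perthame [4]. Lemma 2 is the usual propagation-of-maxima argument, as in [3, 6, 11]. Lemma 1 is a one-step form of the annulus argument of Peres and Sheffield [14], also used in [7, 10, 13]. Lemma 3 is the expansion of [12].

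## 2. Proof of Theorem A

The value $T_\rho v(x)$ depends monotonically on the restriction of $v$ to $\overline B(x,\rho(x))\subset\overline\Omega$. Also $T_\rho(c_1v+c_2)=c_1T_\rho v+c_2$ for all real $c_1,c_2$. Hence $\|T_\rho v\|_\infty\le\|v\|_\infty$. The operator does not change boundary values. It preserves $C(\overline\Omega)$ because
$$
|T_\rho v(x)-T_\rho v(y)|\le\sup_{e\in\mathbb B}|v(x+\rho(x)e)-v(y+\rho(y)e)|.
$$

### The boundary

Let $m>0$ and $m\ge n-2$. The function $h(x)=-|x-z|^{-m}$ satisfies
$$
S_sh(x)\le h(x)\quad\text{and}\quad M_sh(x)\le h(x) \tag{2}
$$
whenever $s<|x-z|$. For the first inequality, note that $h$ is an increasing concave function of the distance to $z$, and that the extreme values of this distance on $\overline B(x,s)$ are $|x-z|\pm s$. The second holds because $\Delta h=-m(m+2-n)|x-z|^{-m-2}\le0$.

**Lemma 1.** *Assume* (E). *Let $g\in C(\overline\Omega)$ and $\xi\in\partial\Omega$. Then $T_\rho^kg(x)\to g(\xi)$ as $x\to\xi$, uniformly over all $k\ge0$ and all admissible $\rho$.*

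*Proof.* We may assume $\xi=0$ and $g(0)=0$. Put $V=\sup_{k,\rho}T_\rho^kg$, a bounded function. Since $g$ can be replaced by $-g$, it suffices to prove $\limsup_{x\to0}V(x)\le0$. Suppose this fails. After multiplying $g$ by a positive constant,
$$
\limsup_{x\to0}V(x)=1 .
$$

Take $c$ from (E) and let $\delta=c^n/4$. Choose $z$ as in (E), with $t=|z|$ so small that
$$
g\le\delta\quad\text{and}\quad V\le1+\delta\qquad\text{on }N=\overline\Omega\cap B(0,6t).
$$
Define
$$
h(x)=1+\delta+c^n\Big(2^{-n}-\frac{t^n}{|x-z|^n}\Big).
$$
By (2), $T_\rho h\le h$ for every admissible $\rho$. On $\overline\Omega$ we have $|x-z|\ge ct$, so $h\ge\delta$. For $|x|\ge3t$ we have $|x-z|\ge2t$, so $h\ge1+\delta$.

We claim that $T_\rho^kg\le h$ on $N$ for all $k$. This holds for $k=0$, since $g\le\delta\le h$. Assume it for $k$, and let $x\in N$.

- If $|x|\ge3t$, then $T_\rho^{k+1}g(x)\le V(x)\le1+\delta\le h(x)$.
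- If $|x|<3t$, then $\overline B(x,\rho(x))\subset N$, because $\rho(x)\le|x|$. Hence $T_\rho^{k+1}g(x)\le T_\rho h(x)\le h(x)$.

Thus $V\le h$ on $N$. Letting $x\to0$ gives $1\le h(0)\le1-\delta$, a contradiction. ∎

### The interior

Fix an admissible $\rho$ and write $T=T_\rho$.

**Lemma 2.** *Let $v$ and $-w$ be bounded and upper semicontinuous on $\overline\Omega$. Suppose that $v\le Tv$ and $w\ge Tw$ in $\Omega$, and that $v\le w$ on $\partial\Omega$. Then $v\le w$ on $\overline\Omega$.*

*Proof.* Suppose $\mu=\max(v-w)>0$. In the compact set $\{v-w=\mu\}\subset\Omega$, choose $x$ with the largest first coordinate. Since $v\le w+\mu$,
$$
\mu\le Tv(x)-Tw(x)\le a\mu+b\,M_{\rho(x)}(v-w)(x).
$$
As $b=1-a>0$, this forces $v-w=\mu$ almost everywhere in $B(x,\rho(x))$. That contradicts the choice of $x$. ∎

For a uniformly bounded sequence $(v_k)$ on $\overline\Omega$, the *half-relaxed limits* are
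$$
v^*(x)=\lim_{l\to\infty}\sup\{v_k(y):k\ge l,\ y\in\overline\Omega,\ |y-x|<1/l\},\qquad v_*=-(-v)^* .
$$
Thus $v^*(x)$ and $v_*(x)$ are the largest and smallest limits of sequences $v_{k_j}(x_j)$ with $k_j\to\infty$ and $x_j\to x$. The functions $v^*$ and $-v_*$ are upper semicontinuous, and $v_*\le v^*$. Moreover,
$$
\text{if }v^*\le v_*,\text{ then }u=v^*=v_*\text{ is continuous and }v_k\to u\text{ uniformly on }\overline\Omega. \tag{3}
$$
Indeed, if the convergence were not uniform, compactness would give $k_j\to\infty$ and $x_j\to x$ with $|v_{k_j}(x_j)-u(x_j)|$ bounded away from $0$. But both terms tend to $u(x)$.

*Proof of Theorem A.* Let $g$ be any continuous extension of $f$; one exists by Tietze's theorem. Put $v_k=T^kg$. By Lemma 1, $v^*=v_*=f$ on $\partial\Omega$.

We show that $v^*\le Tv^*$ in $\Omega$. Given $x$, choose $k_j\to\infty$ and $x_j\to x$ with $v_{k_j+1}(x_j)\to v^*(x)$. For $e\in\mathbb B$ put
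$$
F_j(e)=v_{k_j}\big(x_j+\rho(x_j)e\big),\qquad F(e)=v^*\big(x+\rho(x)e\big).
$$
Since $\rho$ is continuous, $\limsup_jF_j(e_j)\le F(e)$ whenever $e_j\to e$, and the same holds along subsequences. Therefore
$$
\limsup_j\,\sup_{\mathbb B}F_j\le\sup_{\mathbb B}F,\qquad
\limsup_j\,\inf_{\mathbb B}F_j\le\inf_{\mathbb B}F,\qquad
\limsup_j\int_{\mathbb B}F_j\le\int_{\mathbb B}F .
$$
For the first inequality, take convergent subsequences of maximizers of $F_j$. For the second, use $\inf F_j\le F_j(e)$ for each fixed $e$. The third is Fatou's lemma. Adding the three with their weights gives
$$
v^*(x)=\lim_jTv_{k_j}(x_j)\le Tv^*(x).
$$

Replacing $g$ by $-g$ gives $v_*\ge Tv_*$. Lemma 2 now yields $v^*\le v_*$. By (3), $T^kg$ converges uniformly to the continuous function $u_\rho=v^*=v_*$. This function satisfies $Tu_\rho=u_\rho$ and has boundary values $f$. Uniqueness, and hence independence of $g$, follows from Lemma 2. ∎

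## 3. Proof of Theorem B

If $\phi$ is $C^2$ and $\nabla\phi(x)\ne0$, put $\nu=\nabla\phi(x)/|\nabla\phi(x)|$ and $\phi_{\nu\nu}(x)=\nu\cdot D^2\phi(x)\nu$. A bounded upper semicontinuous function $v$ is a *viscosity $p$-subsolution* in $\Omega$ if
$$
\Delta\phi(x)+(p-2)\phi_{\nu\nu}(x)\ge0 \tag{4}
$$
whenever $\phi\in C^2(\Omega)$, $v-\phi$ has a strict maximum at $x\in\Omega$, and $\nabla\phi(x)\ne0$. A function $w$ is a *viscosity $p$-supersolution* if $-w$ is a subsolution. We use two results of Juutinen, Lindqvist and Manfredi [9, Theorems 2.5 and 2.7].

- **Equivalence.** A bounded continuous function is a viscosity $p$-supersolution if and only if it is $p$-superharmonic. In particular, it is both a subsolution and a supersolution if and only if it is $p$-harmonic.
- **Comparison.** Let $v$ and $-w$ be bounded, upper semicontinuous on $\overline\Omega$, and viscosity $p$-subsolutions in $\Omega$. If $v\le w$ on $\partial\Omega$, then $v\le w$ in $\Omega$.

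**Lemma 3.** *Let $\phi$ be $C^2$ near $x$, with $\nabla\phi(x)\ne0$. If $x_j\to x$ and $0<s_j\to0$, then*
$$
M_{s_j}\phi(x_j)-\phi(x_j)=\frac{s_j^2}{2(n+2)}\big(\Delta\phi(x)+o(1)\big),\qquad
S_{s_j}\phi(x_j)-\phi(x_j)\le\frac{s_j^2}{2}\big(\phi_{\nu\nu}(x)+o(1)\big).
$$

*Proof.* Uniformly for $e\in\mathbb B$,
$$
\phi(x_j+s_je)=\phi(x_j)+s_j\nabla\phi(x_j)\cdot e+\tfrac12s_j^2\,e\cdot D^2\phi(x)e+o(s_j^2).
$$
Averaging over $\mathbb B$ gives the first formula. Let $e_j\in\mathbb B$ maximize the left side. Comparison with $e=\nu$ gives $\nabla\phi(x)\cdot e_j\ge|\nabla\phi(x)|-o(1)$, so $e_j\to\nu$. Now bound the infimum by the value at $-e_j$. The linear terms cancel, and the second formula follows. ∎

*Proof of Theorem B.* Fix a continuous extension $g$ of $f$. The functions $u_j=u_{\rho_j}=\lim_kT_{\rho_j}^kg$ are bounded by $\|g\|_\infty$. By Lemma 1, their half-relaxed limits $u^*$ and $u_*$ equal $f$ on $\partial\Omega$.

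Suppose that $u^*-\phi$ has a strict maximum at $x\in\Omega$, where $\phi\in C^2(\Omega)$ and $\nabla\phi(x)\ne0$. Pass to a subsequence for which $u_j(y_j)\to u^*(x)$ with $y_j\to x$. Let $x_j$ maximize $u_j-\phi$ on a fixed closed ball $K\subset\Omega$ centered at $x$. Every limit point $x'$ of $(x_j)$ satisfies $(u^*-\phi)(x')\ge(u^*-\phi)(x)$, so $x_j\to x$.

Put $s_j=\rho_j(x_j)>0$. For large $j$ we have $\overline B(x_j,s_j)\subset K$. Monotonicity and Lemma 3 give
$$
0=T_{\rho_j}u_j(x_j)-u_j(x_j)\le T_{\rho_j}\phi(x_j)-\phi(x_j)\le\frac{s_j^2}{2(n+p)}\big(\Delta\phi(x)+(p-2)\phi_{\nu\nu}(x)+o(1)\big).
$$
Dividing by $s_j^2$ proves (4). So $u^*$ is a subsolution, and by symmetry $u_*$ is a supersolution.

Comparison gives $u^*\le u_*$. By (3), the whole sequence $u_j$ converges uniformly. The limit is $p$-harmonic by equivalence, and it is the only solution with boundary values $f$ by comparison. ∎

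## 4. Supplement: the universal barrier

Nothing above depends on this section. The following statement contains Theorem 3 of [3], whose range $\gamma<8(\sin\alpha)^{n-2}/(n(13\pi^2+4\pi))$ is slightly smaller.

**Theorem C.** *Let $n\ge2$ and $\xi\in\partial\Omega$. Suppose that $\Omega\cap B(\xi,r)$ misses a closed circular cone with vertex $\xi$ and half-aperture $\alpha\in(0,\pi/2)$. Let $\sigma=(\sin\alpha)^{n-2}$ and $0<\gamma\le\sigma/(16n)$. Then there is $w\in C(\overline\Omega)$ with*
$$
\alpha^{2-n}\min\{|x-\xi|,r\}^\gamma\le w(x)\le\gamma^{-2}|x-\xi|^\gamma,
$$
*such that $S_sw(x)\le w(x)$ and $M_sw(x)\le w(x)$ whenever $B(x,s)\subset\Omega$. The function $w$ is $p$-superharmonic for every $p\in[2,\infty]$.*

*Proof.* Take $\xi=0$, and let $G$ be the complement of the infinite cone. We first construct $U\in C(\overline G)$ with
$$
|x|^\gamma\le U(x)\le2|x|^\gamma \tag{5}
$$
that satisfies both inequalities (2) on every closed ball $\overline B(x,s)\subset G$. Such a ball has $s<|x|$.

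*The case $n\ge3$.* Let $m=n-2$, and let $\ell$ be the unit vector along the axis of the cone. Put
$$
h_t(x)=(6t)^\gamma\Big(2-\frac{\sigma t^m}{|x-t\ell|^m}\Big),\qquad U(x)=\inf\{h_t(x):t>0,\ t\ge|x|/6\}.
$$
On $\overline G$ we have $|x-t\ell|\ge t\sin\alpha$, so the bracket lies in $[1,2]$. This gives (5). It also shows that for $x\ne0$ only the values $t/|x|\in[1/6,2^{1/\gamma}/6]$ matter. Hence $U$ is continuous, and the infimum is attained for $x\neq0$.

We claim that it is attained at some $t\ge|x|/3$. For $|x|/6\le t\le|x|/3$ we have $|x-t\ell|\ge2t$, so $h_t(x)\ge(2-\sigma/2)|x|^\gamma$. For $t=4m|x|$, Bernoulli's inequality gives $t^m/|x-t\ell|^m\ge(1-\frac1{4m+1})^m\ge\frac34$. Since $\log(24m)\le2n$, this value of $t$ gives
$$
\frac{h_t(x)}{|x|^\gamma}\le(24m)^\gamma\Big(2-\frac{3\sigma}4\Big)\le e^{\sigma/8}\Big(1-\frac\sigma8\Big)\Big(2-\frac\sigma2\Big)\le2-\frac\sigma2 .
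$$
This proves the claim.

Fix a minimizing $t\ge|x|/3$. Every $y\in\overline B(x,s)$ has $|y|/6\le t$. So $U\le h_t$ on this ball, with equality at its center, and $U$ inherits (2) from $h_t$.

*The case $n=2$.* Identify the plane with $\mathbb C$, with the cone along the negative real axis. Using the principal root, put $q(x)=2\operatorname{Re}x^{1/3}$. Then $q$ is harmonic in $G$, and $|x|^{1/3}\le q(x)\le2|x|^{1/3}$. We check that $S_sq(x)\le q(x)$.

The cube root maps $\overline B(x,s)$ onto $x^{1/3}E$, where $E$ is the component of $\{\omega:|\omega^3-1|\le s/|x|\}$ containing $1$. Each $\omega\in E$ has a partner $\omega'\in E$ such that $\omega+\omega'$ is real and at most $2$:

- If $\operatorname{Re}\omega\le1$, take $\omega'=\bar\omega$.
- Otherwise take $\omega'=2-\omega$, the reflection of $\bar\omega$ in the line $\operatorname{Re}\zeta=1$. Every point $\zeta$ of the segment $[\bar\omega,\omega']$ is at least as close as $\bar\omega$ to each cube root of unity. Since $|\zeta^3-1|$ is the product of these three distances, the segment lies in $E$.

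Choose $\omega$ corresponding to a maximum point of $q$ on the disc. Then
$$
2S_sq(x)\le2\operatorname{Re}\big(x^{1/3}(\omega+\omega')\big)=(\omega+\omega')\,q(x)\le2q(x).
$$
By Jensen's inequality, composition with an increasing concave function preserves both inequalities (2). So $U=q^{3\gamma}$ has the required properties.

*Truncation.* Let $W=\min\{U,(r/2)^\gamma\}$ on $\overline\Omega\cap B(0,r)$, and $W=(r/2)^\gamma$ on the rest of $\overline\Omega$. By (5), $W$ is constant for $|x|\ge r/2$, so it is continuous.

Let $\overline B(x,s)\subset\Omega$. If $W(x)=(r/2)^\gamma$, then (2) is trivial for $W$. Otherwise $s<|x|<r/2$, so the ball lies in $\Omega\cap B(0,r)\subset G$. There $W\le U$, with equality at $x$, and (2) follows again. By continuity in $s$, it also holds for balls touching $\partial\Omega$.

Set $w=2\alpha^{2-n}W$. The stated bounds follow from (5), since $2^{1-\gamma}\ge1$ and $4\alpha^{2-n}\le4/\sigma\le\gamma^{-2}$.

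Finally, suppose that $-w-\phi$ has a maximum at $x\in\Omega$, where $\phi\in C^2(\Omega)$ and $\nabla\phi(x)\ne0$. Then $S_s\phi(x)\ge\phi(x)$ and $M_s\phi(x)\ge\phi(x)$ for small $s$. Lemma 3 gives $\phi_{\nu\nu}(x)\ge0$ and $\Delta\phi(x)\ge0$. Thus $w$ is a viscosity $p$-supersolution for every $p\in[2,\infty]$. It is therefore $p$-superharmonic, by equivalence for finite $p$ and by definition for $p=\infty$. ∎

## References

1. Á. Arroyo, J. G. Llorente, *On the Dirichlet problem for solutions of a restricted nonlinear mean value property*, Differential Integral Equations 29 (2016); arXiv:1411.4034.
2. Á. Arroyo, J. G. Llorente, *A priori Hölder and Lipschitz regularity for generalized $p$-harmonious functions in metric measure spaces*, Nonlinear Anal. 168 (2018); arXiv:1702.07175.
3. Á. Arroyo, J. G. Llorente, *$p$-harmonic functions by way of intrinsic mean value properties*, Adv. Calc. Var., doi:10.1515/acv-2020-0101; arXiv:2003.01210. Theorem numbers refer to the preprint.
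4. G. Barles, B. Perthame, *Discontinuous solutions of deterministic optimal stopping time problems*, RAIRO Modél. Math. Anal. Numér. 21 (1987), 557–579.
5. G. Barles, P. E. Souganidis, *Convergence of approximation schemes for fully nonlinear second order equations*, Asymptotic Anal. 4 (1991), 271–283.
6. E. W. Chandra, M. Ishiwata, R. Magnanini, H. Wadade, *Variational $p$-harmonious functions: existence and convergence to $p$-harmonic functions*, arXiv:2101.02662.
7. F. del Teso, J. J. Manfredi, M. Parviainen, *Convergence of dynamic programming principles for the $p$-Laplacian*, arXiv:1808.10154.
8. M. Javaheri, *Convergence of iterated restricted mean values to harmonic functions*, arXiv:0709.3311, revised version.
9. P. Juutinen, P. Lindqvist, J. J. Manfredi, *On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation*, SIAM J. Math. Anal. 33 (2001), 699–717.
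10. M. Lewicka, *Random Tug of War games for the $p$-Laplacian: $1<p<\infty$*, arXiv:1810.03413.
11. H. Luiro, M. Parviainen, E. Saksman, *On the existence and uniqueness of $p$-harmonious functions*, Differential Integral Equations 27 (2014); arXiv:1211.0430.
12. J. J. Manfredi, M. Parviainen, J. D. Rossi, *An asymptotic mean value characterization for $p$-harmonic functions*, Proc. Amer. Math. Soc. 138 (2010), 881–889.
13. J. J. Manfredi, M. Parviainen, J. D. Rossi, *On the definition and properties of $p$-harmonious functions*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 215–241.
14. Y. Peres, S. Sheffield, *Tug-of-war with noise: a game-theoretic view of the $p$-Laplacian*, Duke Math. J. 145 (2008), 91–120.
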